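\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Universality in consecutive pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varPi$ be a finite collection of consecutive patterns avoided by at least $\varepsilon^n n!$ permutations of length $n$. Every single pattern of length at least three qualifies, and so does the collection defining alternating permutations. We prove that the avoiders are asymptotically equidistributed among the conjugacy classes with at most $n^c$ cycles. In particular, the proportion of $n$-cycles among them is asymptotic to $1/n$. We also prove that the longest increasing subsequence of a random avoider obeys the Tracy--Widom law, with the same centering and scaling as for unrestricted permutations. Both results remain true when occurrences are weighted instead of forbidden. The proofs rest on a sign-free substitute for the cluster decomposition.
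\end{abstract}

\maketitle

\section{Introduction}

The study of consecutive pattern avoidance, begun systematically in \cite{ElN}, has followed two main lines. The cluster method \cite{GJ} and its homological version \cite{DKh} produce exact generating functions and criteria for c-Wilf equivalence, see \cite{KS,DE,LS}. The spectral method of \cite{EKP} produces the asymptotics of the number of avoiders. A survey is given in \cite{El16}. Khoroshkin and Shapiro \cite{KS}, who work with arbitrary collections of patterns, name the asymptotic properties of the generating function for occurrences as the next object of study.

Both methods read a permutation through a window of bounded length. They do not tell how the avoiders are distributed with respect to global statistics, such as the cycle type or the length of the longest increasing subsequence. Below we determine the asymptotic distribution of these two statistics for all collections of positive growth rate. The answer does not depend on the collection.

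\subsection{Notation and definitions}

For a sequence $x$ of distinct real numbers, $\st[x]$ denotes the permutation whose entries are in the same relative order. An \emph{occurrence} of a pattern $\pi$ in $x$ is a segment of consecutive entries with standardization $\pi$. Fix a finite collection of patterns $\varPi$, all of length at most $m$, where $m\ge2$. Let $\occ(x)$ be the number of occurrences in $x$ of patterns from $\varPi$.

Fix a real $t\ge0$ and put $W(x)=t^{\occ(x)}$, with $0^0=1$. The generating function of \cite{KS} is
$$
\varPi(x,t)=\sum_{n\ge0}a_nx^n,\qquad a_n=\frac1{n!}\sum_{\sigma\in S_n}W(\sigma).
$$
The limit $\rho=\lim a_n^{1/n}$ exists (Lemma~\ref{lm:growth}) and is called the \emph{growth rate}. It is positive for every $t>0$. Whenever $\rho>0$ we let $\PP_n$ be the probability distribution on $S_n$ proportional to $W$. For $t=0$ this is the uniform distribution on the permutations avoiding $\varPi$. All constants below, including implied ones, may depend on $\varPi$ and $t$.

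For a partition $\lambda$ of $n$ with $c_j$ parts equal to $j$, let $C_\lambda\subset S_n$ be the corresponding conjugacy class and let $z_\lambda=\prod_j j^{c_j}c_j!$. A uniformly random permutation lies in $C_\lambda$ with probability $1/z_\lambda$. Our first main result is the following.

\begin{theorem}\label{th:cycles}
Assume that $\rho>0$. There is $c>0$ such that, uniformly over all partitions $\lambda$ of $n$ with at most $n^c$ parts,
$$
\PP_n(C_\lambda)=\frac{1+O(n^{-1/20})}{z_\lambda}.
$$
In particular, the total variation distance between the cycle type under $\PP_n$ and the cycle type of a uniformly random permutation is $O(n^{-1/20})$.
\end{theorem}

Let $\is(\sigma)$ be the length of the longest increasing subsequence of $\sigma$, whose entries need not be consecutive. Let $\Lambda(s)$ be the value of $\is$ on a uniformly random permutation whose length is Poisson with mean $s$. Denote by $F_2$ the Tracy--Widom distribution function of the Gaussian unitary ensemble, and by $\mu_2=-1.771\ldots$ its mean.

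\begin{theorem}\label{th:lis}
Assume that $\rho>0$ and put $s_\pm=n\pm\sqrt n\log^4n$. For every fixed $\beta>0$, uniformly in $k$,
\begin{equation}\label{eq:sandwich}
\PP\bigl(\Lambda(s_-)\ge k\bigr)-O(n^{-\beta})\le \PP_n(\is\ge k)\le \PP\bigl(\Lambda(s_+)\ge k\bigr)+O(n^{-\beta}).
\end{equation}
Consequently, for every real $y$,
$$
\lim_{n\to\infty}\PP_n\bigl(\is\le 2\sqrt n+y\,n^{1/6}\bigr)=F_2(y),
$$
and the mean of $\is$ under $\PP_n$ is $2\sqrt n+\mu_2n^{1/6}+o(n^{1/6})$.
\end{theorem}

Passing to the reversed patterns gives the same statement for decreasing subsequences. The simplest case of the two theorems is that of one forbidden pattern.

\begin{corollary}\label{cor:single}
Let $\pi$ be any pattern of length at least $3$, and let $\alpha_n$ be the number of permutations of length $n$ avoiding $\pi$ as a consecutive pattern. Among these permutations,
\begin{itemize}
\item[(i)] $(1+o(1))\,\alpha_n/n$ are $n$-cycles, and $(1+o(1))\,\alpha_n/e$ are derangements;
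\item[(ii)] $(F_2(y)+o(1))\,\alpha_n$ have no increasing subsequence longer than $2\sqrt n+y\,n^{1/6}$.
\end{itemize}
\end{corollary}

The hypothesis $\rho>0$ cannot be omitted. For example, the $2^{n-1}$ permutations avoiding $\{132,231\}$ first decrease and then increase, so $\is$ is typically of order $n$.

\begin{remark}
The closest earlier results on cycles concern conditions that depend only on the descent set. There the theorem of Gessel and Reutenauer \cite{GR} is available. Stanley \cite{St} used it to count alternating permutations by cycle type. Elizalde and Troyka \cite{ET} used it to count $n$-cycles with a given descent set or without a monotone consecutive pattern, and they found the proportion $1/n$ for almost all descent sets. That theorem does not apply to a pattern such as $132$.

The Tracy--Widom law for uniformly random permutations is due to Baik, Deift and Johansson \cite{BDJ}, and we use it. Kammoun \cite{Ka} extended it to conjugation-invariant distributions with few cycles. The distribution $\PP_n$ is in general not conjugation-invariant, and for $t=0$ it lives on an exponentially small part of $S_n$. As far as we know, Theorem~\ref{th:lis} is new even for alternating permutations.
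\end{remark}

Both theorems are proved in \S\,\ref{sec:proofs}. In \S\,\ref{sec:appl} we deduce Corollary~\ref{cor:single}, treat permutations with a prescribed number of occurrences, and give examples.

\section{Proofs}\label{sec:proofs}

The cluster method writes the weight of a permutation as a signed sum over decompositions into independently shuffled pieces. The signs make it unsuitable for probabilistic arguments. We obtain a decomposition without signs by cutting the range of values into a large but fixed number of bands. Once we know the band of each entry and the relative order inside certain short cells, the rest of the permutation is uniformly random. It then remains to show that sorting inside the cells hardly affects the two statistics.

\subsection{Comparison with independent entries}

Note that $a_n=\int_{[0,1]^n}W(x)\,dx$. The operator in the next proof is the one introduced in \cite{EKP}.

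\begin{lemma}\label{lm:growth}
The limit $\rho$ exists. If $\rho>0$, then $C^{-1}\rho^n\le a_n\le (n+2)^C\rho^n$ for some $C$ and all $n\ge0$.
\end{lemma}

\begin{proof}
At most $m^2$ occurrences in a concatenation $xy$ meet both $x$ and $y$. Hence
\begin{equation}\label{eq:submult}
W(xy)\le C_0W(x)W(y),\qquad C_0=\max(1,t)^{m^2}.
\end{equation}
The sequence $C_0a_n$ is therefore submultiplicative. By Fekete's lemma $\rho$ exists and $C_0a_n\ge\rho^n$.

Let $o(x_1,\dots,x_m)$ be the number of occurrences starting at $x_1$. Define a bounded operator on $L^2([0,1]^{m-1})$ by
$$
(Tf)(x_1,\dots,x_{m-1})=\int_0^1t^{o(x_1,\dots,x_m)}f(x_2,\dots,x_m)\,dx_m .
$$
Then $a_n=\langle 1,T^{n-m+1}W\rangle$ for $n\ge m-1$. The power $T^{m-1}$ has a bounded kernel and is thus compact. It follows that $(1-xT)^{-1}$, and with it $\varPi(x,t)$, is meromorphic in $x\in\mathbb C$. So the only singularities of $\varPi(x,t)$ on its circle of convergence $|x|=1/\rho$ are finitely many poles. This gives the upper bound.
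\end{proof}

From now on $\rho>0$ and $n$ is large. Let $X=(X_1,\dots,X_n)$ have density $W/a_n$ on $[0,1]^n$. Since $W(x)$ depends only on $\st[x]$, the permutation $\st[X]$ has distribution $\PP_n$. It is independent of the set $\{X_1,\dots,X_n\}$, which is distributed as a set of $n$ independent uniform points.

\begin{lemma}\label{lm:compare}
There are constants $C_1,C_2\ge1$ such that for every interval of positions $I$ and every measurable $E\subset[0,1]^I$,
$$
\PP\bigl((X_i)_{i\in I}\in E\bigr)\le n^{C_1}C_2^{|I|}\operatorname{vol}(E).
$$
If $E$ is invariant under permutations of the coordinates, then the factor $C_2^{|I|}$ can be omitted.
\end{lemma}

\begin{proof}
Suppose that $p$ positions lie to the left of $I$ and $p'$ to the right. By \eqref{eq:submult} and Lemma~\ref{lm:growth}, the probability is at most
$$
C_0^2\,\frac{a_pa_{p'}}{a_n}\int_EW\le n^{O(1)}\rho^{-|I|}\int_EW .
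$$
In general we bound $W$ by $\max(1,t)^{m|I|}$. If $E$ is symmetric, then $\int_EW=a_{|I|}\operatorname{vol}(E)$, and we apply Lemma~\ref{lm:growth} once more.
\end{proof}

\subsection{Bands, blocks and cells}

Let $K\ge2$ be a constant, to be fixed in Proposition~\ref{pr:typical}. Let $L$ be an integer with $\log^2n\le L\le n^{1/10}$. Put $r^0_b=\lfloor bn/K\rfloor$, and let $\RR$ be the set of integer vectors $r=(r_0,\dots,r_K)$ such that
$$
r_0=0,\qquad r_K=n,\qquad 0\le r_b-r_b^0<L\quad(0<b<K).
$$
Thus $r^0\in\RR$ and $|\RR|\le L^K$. A vector $r\in\RR$ divides $\{1,\dots,n\}$ into the \emph{bands} $R_b=\{r_{b-1}+1,\dots,r_b\}$. The \emph{word} $w$ of $\sigma\in S_n$ with respect to $r$ is defined by $\sigma(i)\in R_{w_i}$.

A pair of positions $j<j'$ is \emph{close} if $j'-j<m$. It \emph{spans} the integer $i\in\{0,\dots,n\}$ if $j\le i<j'$. We call $i$ a \emph{cut} if it is not spanned by any close pair with $w_j=w_{j'}$. If $i<i'$ are consecutive cuts, the interval $\{i+1,\dots,i'\}$ is a \emph{block}. A \emph{cell} is the set of all positions of one block that carry one given letter.

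\begin{definition}
Two permutations lie in the same \emph{class} with respect to $r$ if they have the same word and their entries are in the same relative order on every cell. A class is always considered together with its vector $r$. It is \emph{regular} if all its blocks have length at most $L$ and, for every interval of positions $I$ and every letter $b$,
$$
\bigl|\#\{i\in I: w_i=b\}-|I|/K\bigr|\le2\sqrt{nL}.
$$
\end{definition}

To a class $F$ we attach the set $U\supset F$ of all permutations with the word $w$, and the group $G$ of all permutations that preserve every cell. Each coset $uG$ with $u\in U$ contains exactly one element of $F$. It is obtained by sorting $u$ inside the cells. In particular $|U|=|G|\,|F|$. We write $\PP_F$ and $\PP_U$ for the uniform distributions on $F$ and $U$.

Call a distribution on $S_n$, or a subset of $S_n$, \emph{local} if it depends only on the relative order of the entries in close pairs. The distribution $\PP_n$ is local. A close pair either carries two different letters or lies in one cell. Therefore \emph{a local distribution is constant on every class}.

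\begin{definition}
Let $w^0$ be the word of $\sigma$ with respect to $r^0$. A \emph{near tie} is a close pair with $|w^0_j-w^0_{j'}|\le1$. The permutation $\sigma$ is \emph{typical} if
\begin{itemize}
\item[(T1)] among any $L$ consecutive integers in $\{0,\dots,n\}$, some integer is not spanned by a near tie;
\item[(T2)] $\bigl|\#\{i\in I: w^0_i=b\}-|I|/K\bigr|\le\sqrt{nL}$ for all intervals $I$ and letters $b$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pr:typical}
{\rm(i)} Let $\sigma$ be typical and $r\in\RR$. Every integer not spanned by a near tie is a cut with respect to $r$, and the class of $\sigma$ with respect to $r$ is regular.

{\rm(ii)} If $K$ is large enough in terms of $\varPi$ and $t$, then $\PP_n(\sigma\text{ is not typical})\le e^{-L/2}$ for all large $n$ and all $L$ in the above range.
\end{proposition}

\begin{proof}
(i) Each letter $w_i$ equals $w_i^0$ or $w_i^0-1$. So a close pair with equal letters is a near tie, and by (T1) the blocks have length at most $L$. In passing from $w^0$ to $w$, the number of letters $b$ in an interval changes by at most $2L\le\sqrt{nL}$.

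(ii) Consider the event that for every $b$ exactly $r_b^0$ of the $X_i$ are less than $b/K$. It is independent of $\st[X]$ and has probability at least $n^{-K}$. On this event $w^0_i=\lceil KX_i\rceil$. Hence, at the cost of a factor $n^K$, it suffices to consider the word $(\lceil KX_i\rceil)$.

For a given $I$ and $b$, the failure of (T2) is a symmetric event. By Hoeffding's inequality its volume is at most $2e^{-2L}$.

Suppose that $L$ given consecutive integers are all spanned by near ties. These near ties lie in a fixed interval $I$ with $|I|\le2L$. The near ties with a given right end together span fewer than $m$ integers. So at least $L/m$ positions of $I$ form a near tie with an earlier position of $I$. For independent uniform letters, each position does so with conditional probability at most $3m/K$, given the earlier letters. The event thus has volume at most $2^{2L}(3m/K)^{L/m}$. Choose $K$ so that
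$$
(2C_2)^2(3m/K)^{1/m}\le e^{-1}.
$$
Lemma~\ref{lm:compare} and a union bound show that the total probability of failure is at most $n^{O(1)}e^{-L}$. This suffices since $L\ge\log^2n$.
\end{proof}

We now fix such a $K$. In the rest of \S\,\ref{sec:proofs}, $\nu$ denotes any local distribution on $S_n$ such that
\begin{equation}\label{eq:nu}
\nu(\sigma\text{ is not typical})\le e^{-L/3}\qquad\text{for }\log^2n\le L\le n^{1/10}.
\end{equation}
We prove both theorems for $\nu$. By Proposition~\ref{pr:typical} this includes $\nu=\PP_n$.

\subsection{Cycle types}

We first deal with the unsorted permutations. For a regular class put
$$
N_{ab}=\#\{i\in R_a: w_i=b\}=|R_a|/K+O(\sqrt{nL}).
$$

\begin{lemma}\label{lm:coset}
For a regular class and a partition $\lambda$ with at most $n^{1/5}$ parts,
$$
\PP_U(C_\lambda)=\bigl(1+O(n^{-1/20})\bigr)/z_\lambda .
$$
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent and uniform in $\{1,\dots,K\}$. For $g\in S_n$ let $M(g)$ be the matrix with entries $\#\{v:\xi_v=a,\ \xi_{g(v)}=b\}$. The probability that $M(g)=N$ depends only on the cycle type $\lambda$ of $g$. Denote it by $p_\lambda$. For a uniformly random $g$, independent of $\xi$, this probability is $p=\sum_\lambda p_\lambda/z_\lambda$.

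Condition such a random $g$ on the two words $\xi$ and $\xi\circ g$, with $M(g)=N$. After a relabeling of $\{1,\dots,n\}$ it becomes a uniform element of $U$. Hence $\PP_U(C_\lambda)=p_\lambda/(z_\lambda p)$. There are $n!/\prod N_{ab}!$ such pairs of words, and each has probability $K^{-n}\prod_a|R_a|!/n!$. By Stirling's formula,
\begin{equation}\label{eq:plower}
p=\prod_a\Bigl(K^{-|R_a|}\frac{|R_a|!}{\prod_bN_{ab}!}\Bigr)\ge e^{-O(L)}.
\end{equation}

Now fix $g$ of type $\lambda$, with at least two and at most $n^{1/5}$ cycles. Its longest cycle $Z$ has length at least $n^{4/5}$. Choose $v\in Z$ and $v'\notin Z$. The permutation $g'=g\circ(v\,v')$ merges two cycles of $g$ into one cycle $Z'$. Let $\lambda'$ be its type. If $\xi_v=\xi_{v'}$, then $M(g)=M(g')$. So
$$
\PP\bigl(M(g)=N,\ \xi_v=\xi_{v'}\bigr)=\PP\bigl(M(g')=N,\ \xi_v=\xi_{v'}\bigr).
$$
Rotating the letters along $Z$ preserves both the law of $\xi$ and the matrix $M(g)$. The same holds for $Z'$ and $M(g')$. Averaging over the rotations, we get
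$$
\EE\bigl[\mathbf 1_{M(g)=N}\,\varphi\bigr]=\EE\bigl[\mathbf 1_{M(g')=N}\,\varphi'\bigr].
$$
Here $\varphi$ is the fraction of $z\in Z$ with $\xi_z=\xi_{v'}$, and $\varphi'$ is the fraction of residues $s$ modulo $|Z'|$ for which $(g')^s(v)$ and $(g')^s(v')$ carry the same letter. Both fractions have mean $1/K$. By the bounded differences inequality (for $\varphi$, applied conditionally on $\xi_{v'}$), each is within $n^{-1/4}$ of $1/K$ except with probability $2\exp(-n^{3/10}/2)$. Therefore
$$
p_\lambda=\bigl(1+O(n^{-1/4})\bigr)p_{\lambda'}+O\bigl(\exp(-n^{3/10}/2)\bigr).
$$
After at most $n^{1/5}$ such steps we obtain
$$
p_\lambda=\bigl(1+O(n^{-1/20})\bigr)p_{(n)}+O\bigl(\exp(-n^{1/4})\bigr).
$$

For a uniformly random permutation the mean of $2^{\#\text{cycles}}$ is $n+1$. So the partitions with more than $n^{1/5}$ parts have total mass $\sum1/z_\lambda\le(n+1)2^{-n^{1/5}}$. It follows that
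$$
p=\bigl(1+O(n^{-1/20})\bigr)p_{(n)}+O\bigl(n2^{-n^{1/5}}\bigr).
$$
By \eqref{eq:plower} and $L\le n^{1/10}$, both additive errors are $O(p/n)$. Hence $p_\lambda/p=1+O(n^{-1/20})$.
\end{proof}

\begin{lemma}\label{lm:edges}
For a regular class, a partition $\lambda$ with at most $L$ parts and a set $H$ of $k$ pairs $(i,v)$,
$$
\PP_U\bigl(u(i)=v\text{ for all }(i,v)\in H\bigm| u\in C_\lambda\bigr)\le(C_3L/n)^k,
$$
where $C_3$ is a constant.
\end{lemma}

\begin{proof}
Let $Y$ be the group of permutations preserving each of the sets $\{i\in R_a:w_i=b\}$. These sets have at least $n/(2K^2)$ elements each. The group $Y$ acts on $U\cap C_\lambda$ by conjugation. So it suffices to prove the bound for $u=yu_0y^{-1}$, where $u_0\in C_\lambda$ is fixed and $y\in Y$ is uniform.

We may assume that $H$, viewed as a directed graph, is a disjoint union of some cycles and $p\le k$ paths. It then has $k+p$ vertices. The event says that $y^{-1}$ embeds $H$ into the graph of $u_0$. A path has at most $n$ embeddings, and a cycle of length $j$ has at most $jL\le(2L)^j$. So $H$ has at most $n^p(2L)^k$ embeddings. Since $q(q-1)\cdots(q-s+1)\ge(q/3)^s$ for $s\le q$, the map $y^{-1}$ agrees with a given embedding with probability at most $(6K^2/n)^{k+p}$. The bound follows with $C_3=2(6K^2)^2$.
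\end{proof}

Sorting $u$ inside the cells changes its cycle type. The next lemma shows that one can usually sort by a conjugation instead, which does not. It is in the spirit of the necklace bijection of \cite{GR}, but it allows an arbitrary order inside each cell.

Call a regular class \emph{clean} if every $r_b$ is a cut. Each band is then a union of blocks, so $G$ acts on $U$ by conjugation. For $u\in U$ define a directed graph $\Gamma(u)$ whose vertices are the blocks. There is an arrow $B\to B'$, possibly a loop, if at least two positions $i\in B$ have $u(i)\in B'$. Let $H(u)$ be the set of pairs $(i,u(i))\in B\times B'$, taken over all arrows $B\to B'$ that lie on a directed cycle of $\Gamma(u)$. Put
$$
s(u)=\#\{g\in G: gug^{-1}\in F\}.
$$

\begin{lemma}\label{lm:conj}
Let $F$ be a clean class.
\begin{itemize}
\item[(i)] If $E\subset U$ is invariant under conjugation by $G$, then $\PP_F(E)=\EE_U[\mathbf 1_E\,s]$.
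\item[(ii)] If $H(u)$ is empty, then $s(u)=1$. In general $s(u)\le L^{|H(u)|}$.
\item[(iii)] If $\lambda$ has at most $L$ parts, then $\EE_U\bigl[\,|s-1|\bigm|C_\lambda\bigr]=O(L^8/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number of pairs $(u,g)\in E\times G$ with $gug^{-1}\in F$ is $|G|\,|E\cap F|$. Divide by $|U|=|G|\,|F|$.

(ii) The permutation $gug^{-1}$ has the entry $g(u(i))$ at the position $g(i)$. It lies in $F$ if and only if, for every cell and every $j$, the following holds: $g$ sends the element $i$ of the cell with the $j$-th smallest $g(u(i))$ to the position at which $F$ prescribes the $j$-th smallest entry of that cell. For a block $B$, these conditions express $g|_B$ as a function of the relative order of the numbers $g(u(i))$, $i\in B$.

Blocks are intervals and are preserved by $g$. So this relative order depends only on the restrictions $g|_{B'}$ with $B\to B'$. If $\Gamma(u)$ has no directed cycle, we can solve the equations block by block, and there is exactly one solution.

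In general, prescribe the values $g(v)$ for all $(i,v)\in H(u)$. There are at most $L$ choices for each. The remaining dependencies follow arrows that lie on no cycle, so at most one solution has the prescribed values.

(iii) We count the sets $H$ of size $k\ge2$ that can occur as $H(u)$. Such a set lies over $a\le k/2$ arrows. These arrows touch $v\le a$ blocks, because each of them lies on a cycle. For given $a$ and $v$ the number of sets is at most
$$
\binom nv\binom{v^2}{a}\binom{aL^2}{k}\le\Bigl(\frac{3n}v\Bigr)^v(3v)^a\Bigl(\frac32L^2\Bigr)^k\le(9n)^{k/2}\Bigl(\frac32L^2\Bigr)^k .
$$
There are at most $k^2\le3^k$ choices of $(a,v)$. So there are at most $(14\sqrt nL^2)^k$ sets in all. By (ii) and Lemma~\ref{lm:edges}, the expectation is at most
$$
\sum_{k\ge2}(14\sqrt nL^2)^k\,L^k\,(C_3L/n)^k=O(L^8/n).\qedhere
$$
\end{proof}

It remains to cover $S_n$ by clean classes with negligible overlap. Let $D$ be the set of integers at distance at most $2L$ from one of $r^0_1,\dots,r_{K-1}^0$, and put
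$$
A=\{\sigma\in S_n:\sigma(D)\cap D=\varnothing\}.
$$

\begin{lemma}\label{lm:clean}
For a clean class $F$ and a partition $\lambda$ with at most $L$ parts,
$$
\PP_F(C_\lambda)=\frac{1+O(n^{-1/20})}{z_\lambda},\qquad
\PP_F(C_\lambda\setminus A)=\frac{O(L^8/n)}{z_\lambda},\qquad
\PP_F(S_n\setminus A)=O(L^2/n).
$$
\end{lemma}

\begin{proof}
The first estimate follows from Lemmas~\ref{lm:coset} and~\ref{lm:conj}, since $L^8/n\le n^{-1/5}$.

Let $D^+$ be the union of the blocks meeting $D$, so that $|D^+|=O(L)$. Let $E$ be the set of $u\in U$ with $u(D^+)\cap D^+\ne\varnothing$. It contains $U\setminus A$ and is invariant under left and right multiplication by $G$. By Lemma~\ref{lm:edges} we have $\PP_U(E\mid C_\lambda)=O(L^3/n)$. Now Lemma~\ref{lm:conj} gives
$$
\PP_F(E\cap C_\lambda)\le\PP_U(E\cap C_\lambda)+\EE_U\bigl[\mathbf 1_{C_\lambda}|s-1|\bigr]=O(L^8/n)\,\PP_U(C_\lambda),
$$
which is the second estimate. Finally, $E$ is a union of cosets $uG$, so $\PP_F(E)=\PP_U(E)=O(L^2/n)$.
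\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cycles}]
Take $L=\lceil n^{1/(2K+16)}\rceil$ and $c=1/(4K+32)$. Call a clean class \emph{minimal} if, for each $b$, the number $r_b$ is the least cut that is $\ge r_b^0$.

By (T1) and Proposition~\ref{pr:typical}(i), every typical permutation lies in some clean class. Next let $\sigma\in A$. Its letters at the positions in $D$ are the same for all $r\in\RR$, because the band of a value outside $D$ does not depend on $r$. Hence its cuts in the intervals $[r_b^0,r_b^0+L)$ do not depend on $r$ either. So $\sigma$ lies in at most one minimal class, and in exactly one if it is typical. These facts and \eqref{eq:nu} show that, for every $E\subset S_n$,
\begin{equation}\label{eq:cover}
\Bigl|\nu(E)-\sum_{F\text{ minimal}}\nu(F)\,\PP_F(E)\Bigr|\le e^{-L/3}+\sum_{F\text{ clean}}\nu(F)\,\PP_F(E\setminus A).
\end{equation}
Here we used that $\nu$ is constant on each class. Note also that $\sum_{F\text{ clean}}\nu(F)\le|\RR|\le L^K$.

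Taking $E=S_n$ in \eqref{eq:cover} and applying Lemma~\ref{lm:clean}, we get
$$
\sum_{F\text{ minimal}}\nu(F)=1+O(L^{K+2}/n)=1+O(n^{-1/2}).
$$
Taking $E=C_\lambda$, where $\lambda$ has at most $n^c\le\sqrt L$ parts, we then get
$$
z_\lambda\,\nu(C_\lambda)=1+O(n^{-1/20})+O(L^{K+8}/n)+O(z_\lambda e^{-L/3}).
$$
Since $L^{K+8}=O(\sqrt n)$ and $z_\lambda\le n^{\sqrt L}$, this is the first assertion. The second follows because a uniformly random permutation has more than $n^c$ cycles with probability at most $(n+1)2^{-n^c}$.
\end{proof}

\subsection{Increasing subsequences}

Recall that $\Lambda(s)$ is also the length of the longest increasing chain in a homogeneous Poisson process on a rectangle containing $s$ points on average. For real $\delta$, call a sequence of points $(x_j,y_j)$ a \emph{$\delta$-chain} if $y_{j+1}>y_j$ and $x_{j+1}>x_j+\delta$ for all $j$. For $\delta\ge0$ the next lemma is a case of an identity of Basdevant and Gerin \cite{BG}. We also need negative $\delta$. The particle system in the proof is a variant of Hammersley's process \cite{AD}.

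\begin{lemma}\label{lm:gaps}
Consider a Poisson process of intensity $\kappa$ on $\mathbb R\times(0,1)$. Let $h>0$ and $h'=h-(k-1)\delta>0$. The probability that $[0,h]\times(0,1)$ contains a $\delta$-chain of $k$ points is equal to $\PP(\Lambda(\kappa h')\ge k)$ if $\delta\ge0$, and is at most this number if $\delta<0$.
\end{lemma}

\begin{proof}
Put $x_j'=x_j-(j-1)\delta$. Let $E$ be the event that there are $k$ points with increasing ordinates and with $0<x_1'<\dots<x_k'<h'$. Up to a null set, the event in the lemma equals $E$ if $\delta\ge0$ and is contained in $E$ if $\delta<0$.

For $1\le j\le k$ let $z_j(y)$ be the least value of $x_j'$ over such sequences of $j$ points with ordinates at most $y$. Put $z_j(y)=h'$ if there is no such sequence, and put $z_0=0$. Then $z(y)$ is a Markov jump process on the set $\{0\le z_1\le\dots\le z_k\le h'\}$. It starts at $(h',\dots,h')$, and $E=\{z_k(1)<h'\}$. A point with abscissa $x$ replaces $z_j$ by $x-(j-1)\delta$, simultaneously for all $j$ such that
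$$
x\in(z_{j-1},z_j)+(j-1)\delta .
$$
The total jump rate is at most $\kappa h'$, so the generator $\mathcal G_\delta$ is bounded. For $\delta\ge0$ these $k$ intervals are disjoint. Hence $\mathcal G_\delta=\mathcal G_0$, which proves the first claim.

Now let $\delta<0$. Let $\psi_y(z)$ be the probability that the process with generator $\mathcal G_0$, started at $z$, has $z_k<h'$ at time $y$. Drive this process from all starting states by the same Poisson points. The event in question is then
$$
S(z)=\bigcup_{j=0}^kS_j(z_j).
$$
Here $S_k(x)$ means that $x<h'$, and for $j<k$ the event $S_j(x)$ means that $(x,h')\times(0,y)$ contains an increasing chain of $k-j$ points. Each $S_j(x)$ grows as $x$ decreases. So for states $z^{(1)},\dots,z^{(p)}\le z$ with coordinatewise minimum $z^*$ we have $S(z^*)=\bigcup_iS(z^{(i)})$ and $S(z^{(i)})\supset S(z)$. Therefore
$$
\psi_y(z^*)-\psi_y(z)\le\sum_i\bigl(\psi_y(z^{(i)})-\psi_y(z)\bigr).
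$$
Apply this with $z^*$ the result of the simultaneous jump caused by a point $x$, and with $z^{(i)}$ the results of the corresponding single jumps. Integration over $x$ gives $\mathcal G_\delta\psi_y\le\mathcal G_0\psi_y$. Consequently
$$
\frac{d}{dy}\,\EE\,\psi_{1-y}(z(y))=\EE\,\bigl((\mathcal G_\delta-\mathcal G_0)\psi_{1-y}\bigr)(z(y))\le0 .
$$
Comparing $y=1$ with $y=0$, we get $\PP(E)\le\psi_1(h',\dots,h')=\PP(\Lambda(\kappa h')\ge k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lis}]
Take $L=\lceil\log^2n\rceil$ and $r=r^0$, and put
$$
\delta=\frac{\log^3n}{n},\qquad \Delta=\frac{\log^2n}{\sqrt n}.
$$
Call a quantity \emph{negligible} if it is $O(n^{-\beta})$ for every $\beta$. By \eqref{eq:nu} and Proposition~\ref{pr:typical}(i), it suffices to prove \eqref{eq:sandwich} for $\PP_F$, uniformly over regular classes $F$.

\emph{A planar model.} For each $b$ place $|R_b|$ independent uniform points in the strip $[0,1]\times(r_{b-1}/n,r_b/n)$. Let $Q$ be the set of all these points. Attach the points of the $b$-th strip, from left to right, to the positions with letter $b$, also from left to right. Let $u(i)$ be the rank of the ordinate of the point attached to $i$. Then $u$ is uniform in $U$, and sorting it inside the cells gives a uniform $\sigma\in F$. Let $P(i)$ be the point whose ordinate has rank $\sigma(i)$, and let $x(i)$ be its abscissa. The point $P(i)$ is attached to some position in the cell of $i$.

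Outside an event of negligible probability, the following hold.
\begin{itemize}
\item[(a)] If $i<j$ and $w_i=w_j$, then $x(i)<x(j)+\delta$.
\item[(b)] $|x(i)-i/n|<\Delta$ for all $i$.
\item[(c)] There are Poisson processes $Q^\pm$ on $\mathbb R\times(0,1)$, of intensities $n(1\pm\Delta)$, such that $Q^-\cap[0,1]^2\subset Q\subset Q^+$.
\end{itemize}
For (a), positions in different cells even satisfy $x(i)<x(j)$. The points of one cell are at most $L$ consecutive points of their strip. They lie within distance $\delta$ of each other, because by Chernoff's bound every subinterval of $[0,1]$ of length $\delta$ contains more than $L$ abscissas from each strip.

For (b), let $i$ be the $s$-th position with letter $b$. By regularity $s/|R_b|=i/n+O(\sqrt{L/n})$. By Hoeffding's inequality the $s$-th abscissa in the strip is $s/|R_b|+O(\sqrt{L/n})$. Moving within a cell adds only $L/n$.

For (c), a Poisson variable with mean $|R_b|(1+\Delta)$ is at least $|R_b|$, and one with mean $|R_b|(1-\Delta)$ is at most $|R_b|$, except with negligible probability. So the processes can be coupled strip by strip.

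\emph{Upper bound.} Let $k\le3\sqrt n$. Translate the $b$-th strip to the right by $2b\Delta$. This preserves the law of $Q^+$. Let $i_1<\dots<i_k$ be the positions of an increasing subsequence of $\sigma$. We claim that the translated points $P(i_1),\dots,P(i_k)$ form a $(-\delta)$-chain. For two successive points in the same strip this follows from (a). For two successive points in different strips it follows from (b), since the second point is translated at least $2\Delta$ further than the first. The chain lies in $[0,1+2K\Delta]\times(0,1)$. By (c) and Lemma~\ref{lm:gaps}, up to a negligible error,
$$
\PP_F(\is\ge k)\le\PP\bigl(\Lambda\bigl(n(1+\Delta)(1+2K\Delta+k\delta)\bigr)\ge k\bigr)\le\PP\bigl(\Lambda(s_+)\ge k\bigr).
$$

\emph{Lower bound.} Let again $k\le3\sqrt n$, and now translate the $b$-th strip to the left by $2b\Delta$. Consider a $\delta$-chain of the translated process $Q^-$ in $[0,1-2K\Delta]\times(0,1)$. By (c), its points are translates of points $P(i_1),\dots,P(i_k)$, and $\sigma(i_1)<\dots<\sigma(i_k)$. If two successive points lie in the same strip, then $x(i_{j+1})>x(i_j)+\delta$, so $i_{j+1}>i_j$ by (a). Otherwise $x(i_{j+1})>x(i_j)+2\Delta$, so $i_{j+1}>i_j$ by (b). Thus $\is(\sigma)\ge k$. By Lemma~\ref{lm:gaps}, up to a negligible error,
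$$
\PP_F(\is\ge k)\ge\PP\bigl(\Lambda\bigl(n(1-\Delta)(1-2K\Delta-k\delta)\bigr)\ge k\bigr)\ge\PP\bigl(\Lambda(s_-)\ge k\bigr).
$$

The first moment bound $\PP(\Lambda(s)\ge k)\le s^k/k!^2\le(e^2s/k^2)^k$ shows that $\PP(\Lambda(s_+)\ge k)$ is negligible at $k=\lfloor3\sqrt n\rfloor$. By monotonicity in $k$, the inequalities \eqref{eq:sandwich} therefore hold for $k>3\sqrt n$ as well.

\emph{The limit law.} By \cite[Theorems 1.1 and 1.2]{BDJ}, for a uniformly random permutation of length $N$ the variable $(\is-2\sqrt N)/N^{1/6}$ converges to $F_2$ in distribution, together with all moments. Averaging over a Poisson length gives the same convergence in distribution and of the mean for $(\Lambda(s)-2\sqrt s)/s^{1/6}$. Since $2\sqrt{s_\pm}=2\sqrt n+O(\log^4n)$, the limit law follows from \eqref{eq:sandwich}. The formula for the mean follows by summing \eqref{eq:sandwich} over $1\le k\le n$. The terms with $k>n$ in the mean of $\Lambda(s_-)$ are negligible by the first moment bound.
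\end{proof}

\section{Application}\label{sec:appl}

\subsection{Case of a single pattern}

For one pattern of length at least $3$, positivity of the growth rate was proved in \cite{El06}. The following simple criterion includes that case.

\begin{lemma}\label{lm:positive}
Let $t=0$. If $\varPi$ consists of fewer than $(m-1)!$ patterns, all of length $m$, then $\rho\ge1/m$.
\end{lemma}

\begin{proof}
The group $S_m$ splits into $(m-1)!$ classes under cyclic rotation of the positions. So there is $\gamma\in S_m$ none of whose rotations belongs to $\varPi$. Extend $\gamma$ periodically, and let $x_i\in\bigl((\gamma(i)-1)/m,\ \gamma(i)/m\bigr)$. Every $m$ consecutive entries of $x$ standardize to a rotation of $\gamma$. Hence $a_n\ge m^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
By Lemma~\ref{lm:positive} we have $\rho>0$. Part (i) follows from Theorem~\ref{th:cycles}: take $\lambda=(n)$ for the $n$-cycles, and use the total variation bound for the derangements. Part (ii) follows from Theorem~\ref{th:lis}.
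\end{proof}

The total variation bound also transfers every limit law for the cycle type of a uniformly random permutation to $\PP_n$. Thus, for any collection of positive growth rate, the numbers of $j$-cycles converge to independent Poisson variables with means $1/j$. The total number of cycles is asymptotically normal with mean and variance $\log n$. The rescaled lengths of the long cycles converge to the Poisson--Dirichlet distribution.

\subsection{Prescribed number of occurrences}

The proofs in \S\,\ref{sec:proofs} used only locality and \eqref{eq:nu}. This allows further conditioning.

\begin{corollary}\label{cor:cond}
Assume that $\rho>0$, and let $E_n\subset S_n$ be local sets with $\PP_n(E_n)\ge n^{-O(1)}$. Then Theorems~\ref{th:cycles} and~\ref{th:lis} hold for $\PP_n(\,\cdot\mid E_n)$.
\end{corollary}

\begin{proof}
The conditional distribution is local. It gives the non-typical permutations mass at most $n^{O(1)}e^{-L/2}\le e^{-L/3}$.
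\end{proof}

For $t>0$ and $E_n=\{\occ=q\}$, the conditional distribution is uniform on the permutations with exactly $q$ occurrences. These are the sets compared in strong c-Wilf equivalence. So both theorems hold for them whenever $\PP_n(\occ=q)\ge n^{-2}$. Since $\occ\le mn$, the remaining values of $q$ have total probability $O(1/n)$.

\subsection{Examples}

For $\varPi=\{132\}$ one has $\varPi(x,0)=\bigl(1-\int_0^xe^{-s^2/2}ds\bigr)^{-1}$, and the dominant pole is the positive root $x_0=1.2755\ldots$ of the denominator \cite{ElN}. Hence the number of $n$-cycles avoiding $132$ is asymptotic to
$$
e^{x_0^2/2}\,x_0^{-n-1}\,(n-1)!\,.
$$

Exact c-Wilf equivalence does not survive the restriction to a conjugacy class. Already in $S_3$, two $3$-cycles avoid $132$ and only one avoids its reverse $231$. By Theorem~\ref{th:cycles} it survives asymptotically. Two c-Wilf equivalent collections of positive growth rate, for instance those provided by the criterion of \cite{KS}, have asymptotically equal numbers of avoiders in each class with at most $n^c$ cycles.

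The permutations avoiding $\{123,321\}$ are the alternating ones, and here $\rho=2/\pi$. Half of them begin with an ascent, and this is a local condition. By Corollary~\ref{cor:cond}, the longest increasing subsequence of a uniformly random up-down permutation is $2\sqrt n+n^{1/6}\chi_n$, where $\chi_n$ converges in distribution to $F_2$.

\begin{remark}
Two natural extensions are not proved here. Theorem~\ref{th:cycles} does not cover classes with many cycles, such as involutions. Theorem~\ref{th:lis} concerns only the first row of the Robinson--Schensted shape, and by symmetry its first column.
\end{remark}

\end{document}
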